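\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{subsection}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hr}{\mathfrak{h}^{\mathrm{reg}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cxy}{\C[\h\oplus\h^*]}
\newcommand{\hi}{\mathrm{Hilb}(n)}
\newcommand{\hin}{\mathrm{Hilb}^n\C^2}
\newcommand{\lmod}{\text{-}\mathsf{mod}}
\newcommand{\lqgr}{\text{-}\mathsf{qgr}}
\DeclareMathOperator{\ogr}{\mathsf{ogr}}
\DeclareMathOperator{\coh}{\mathsf{Coh}}
\DeclareMathOperator{\sign}{\mathsf{sign}}
\DeclareMathOperator{\prj}{Proj}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cyc}{cyc}

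\begin{document}

\title{Cherednik algebras and Hilbert schemes: an elementary proof of the Gordon--Stafford theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_c$ be the spherical rational Cherednik algebra of type $A_{n-1}$ and let $B$ be the filtered $\Z$-algebra generated by its shift bimodules. We give a short proof of the theorem of Gordon and Stafford that:
\begin{itemize}
\item $B\lqgr$ is equivalent to $U_c\lmod$, for $c$ outside an explicit set of negative rational numbers;
\item the associated graded $\Z$-algebra of $B$ is that of the Hilbert scheme of points in the plane.
\end{itemize}
The first statement is obtained from a trace computation. The second, which we prove for every $c\in\C$, is obtained by counting the roots of a polynomial in one variable and then comparing leading terms. Neither the $n!$ theorem, hamiltonian reduction nor category $\mathcal O$ is used.
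\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
The spherical Cherednik algebra of type $A$ is a noncommutative deformation of a symmetric power of the plane. Gordon and Stafford \cite{GS} discovered that it also deforms the resolution of that variety by the Hilbert scheme, and they used this in \cite{GS2} to study its representations through coherent sheaves.

This paper gives an elementary proof of their theorem. Apart from textbook material, it relies on just two quoted results. One is the Poincar\'e--Birkhoff--Witt theorem for the Cherednik algebra in its Dunkl realisation. The other is Haiman's description of the Hilbert scheme as a Proj, which is needed only to translate the final answer into geometry.

\subsection{}\label{intro-notation}
Fix $n\geq2$ and let $W=\mathfrak S_n$ act on its reflection representation $\h$. Write $e\in\C W$ for the trivial idempotent and $\delta\in\C[\h]$ for the product of the positive roots. For $c\in\C$, let $H_c$ be the rational Cherednik algebra, regarded as a subalgebra of $D(\hr)\ast W$, and set
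$$U_c=eH_ce\qquad\text{and}\qquad Q_c^{c+1}=eH_{c+1}\delta e.$$
The Gordon--Stafford $\Z$-algebra is $B=\bigoplus_{i\geq j\geq0}B_{ij}$, where
\begin{equation}\label{B-defn}
B_{jj}=U_{c+j}\qquad\text{and}\qquad B_{ij}=Q_{c+i-1}^{c+i}\cdots Q_{c+j}^{c+j+1}\quad\text{for } i>j,
\end{equation}
the products being formed in $D(\hr)\ast W$. It is filtered by order of differential operators, with associated graded object $\ogr B$.

On the commutative side, let $A^0$ and $A^1$ be the spaces of invariant and of alternating elements of $\cxy$, and put $A^k=(A^1)^k$ for $k\geq1$. The graded ring $A=\bigoplus_{k\geq0}A^k$ has $\prj A=\hi$, the Hilbert scheme of $n$ points in the plane with centre of mass at the origin. Its $\Z$-algebra is $\widehat A=\bigoplus_{i\geq j\geq 0}A^{i-j}$. Finally, set
$$\Sigma=\Sigma_n=\{-j/d\ :\ j,d\in\Z,\ 1\leq j<d\leq n\}.$$
The remaining definitions are in Sections~\ref{sect-rca}, \ref{sect-hilb} and~\ref{sect-zalg}.

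\subsection{Main Theorem}\label{main}
{\it Let $c\in\C$.
\begin{enumerate}
\item If $c+i\notin\Sigma$ for all $i\in\NN$, then $U_c\lmod\simeq B\lqgr$.
\item For all $i\geq j\geq0$ one has $\ogr B_{ij}=eA^{i-j}\delta^{i-j}e$. Hence $\ogr B\cong\widehat A$ as $\Z$-algebras.
\item $\ogr B\lqgr\simeq\coh\hi$.
\end{enumerate}}

This contains \cite[Theorems~1.4 and~6.4]{GS}. The latter assumes, for all three parts, that $c\notin\Sigma\cup\Q_{\leq-1}\cup(\frac12+\Z)$, and this implies the hypothesis of part~(1).

\subsection{}
In \cite{GS}, part~(1) is proved by means of category $\mathcal O$, the Knizhnik--Zamolodchikov functor and $q$-Schur algebras. Bezrukavnikov and Etingof \cite[Section~4]{BE} later gave another argument, based on their restriction functors, which also covers half-integral $c$. The original proof of part~(2) compares Poincar\'e series. It depends on part~(1) and on Haiman's $n!$, polygraph and vanishing theorems \cite{Ha2,Ha3}, the first of which has recently been given a new proof by Griffeth \cite{Gr}.

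A shorter proof of part~(2), independent of those theorems, is due to Ginzburg, Gordon and Stafford \cite[Theorem~1.7]{GGS}. It uses the quantum hamiltonian reduction of Gan and Ginzburg \cite{GG}, a uniqueness theorem for reflexive bimodules resting on a result of Gabber, and the Morita equivalences behind part~(1). It also excludes some values of $c$.

\subsection{}
In the proof given here, parts (1) and (2) are separate and each is a direct calculation. The difficulty in part~(2) is to bound $\ogr B_{ij}$ from above, since leading terms may cancel in a sum of products. We avoid it by using a property of operators that is visibly preserved by sums and products. Put $R=\C[\h]^W$ and $\Delta=\delta^2$. Then every $D\in B_{k0}$ satisfies
\begin{equation}\label{type}
D(R)\subseteq R\qquad\text{and}\qquad D\bigl(\Delta^{c+\frac12}R\bigr)\subseteq\Delta^{c+k+\frac12}R.
\end{equation}

To see why this helps, take $n=2$, so that $R=\C[z]$ for $z=\Delta$. The operator $z^mp(z\partial_z)$ sends $z^\lambda$ to $p(\lambda)z^{\lambda+m}$. Thus \eqref{type} forces $p$ to have two strings of roots. The resulting lower bound on $\deg p$ says that the principal symbol lies in $A^k\delta^k$. For general $n$ the same count can be made along each reflecting hyperplane, and a lemma on polynomials then finishes the proof. As a by-product, \eqref{type} characterises $B_{k0}$ whenever $c\notin\frac12+\Z$; see Corollary~\ref{characterisation}.

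Part~(1) is a formal consequence of the following known result, for which we give a proof of about a page.

\subsection{Theorem}
[Theorem~\ref{spherical}] {\it If $c\notin\Sigma$, then $H_ceH_c=H_c$.}

\subsection{}
Several of our ingredients have earlier sources. The two formal steps, Lemmas~\ref{lower} and~\ref{zalg}, correspond to \cite[Lemmas~6.9 and~5.5]{GS}. The plan of Section~\ref{sect-morita}, to reduce to finite dimensional modules by induction over parabolic subgroups, is that of \cite{BE}; we replace the completions used there by an explicit identity. The trace formula that ends that section is due to Berest, Etingof and Ginzburg \cite[Theorem~5.3]{BEG1}.

Proposition~\ref{symbolic} is a known consequence of \cite{Ha2}. We prove it by the leading term method of Cavey \cite[Section~3]{Ca}, to whom the divisibility in its first step is due; related calculations occur for Coulomb branches \cite{BFN,GKO}. Describing an algebra by conditions along hyperplanes goes back at least to \cite{GKV}, and operators preserving a given space of functions are the subject of \cite{BEG1}. Kivinen \cite{Ki} has related $\ogr B_{k0}$ to symbolic powers for other Weyl groups, so the appearance of those powers here is not new. We know his theorem through the account in \cite{Ob} and have not compared the proofs.

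Our contribution is the use of \eqref{type} to bound symbols, and the self-contained proof to which it leads. We do not reprove the further result \cite[Corollary~1.9]{GS} on the Procesi bundle, which is not needed here.

\subsection{}
Section~\ref{sect-rca} introduces the Cherednik algebra and the two modules that give rise to \eqref{type}. The Morita equivalences are established in Section~\ref{sect-morita}. Section~\ref{sect-hilb} gives a criterion for a polynomial to lie in $A^k$, and Section~\ref{sect-zalg} treats $\Z$-algebras. Section~\ref{sect-main} contains the estimate on symbols and the proof of Theorem~\ref{main}.

\section{Rational Cherednik algebras}\label{sect-rca}

\subsection{}\label{rca}
Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\C^n$ and let $\h\subset\C^n$ be the subspace on which the coordinates sum to zero. Write $x_i\in\h^*$ for the $i$th coordinate function and put $y_i=\varepsilon_i-\frac1n\sum_j\varepsilon_j\in\h$. Thus $\cxy$ is generated by the $x_i$ and $y_i$, subject to $\sum x_i=\sum y_i=0$. The letter $s$ always denotes a transposition. For $s=(i\,j)$ with $i<j$, set $\alpha_s=x_i-x_j$ and $\alpha_s^\vee=y_i-y_j$. Let $\delta=\prod_s\alpha_s$, let $\hr=\{\delta\neq0\}$ and let $\DD=D(\hr)\ast W$.

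The {\it rational Cherednik algebra} $H_c$ is the subalgebra of $\DD$ generated by $\C[\h]$, $W$ and the {\it Dunkl operators}
$$\nabla_c(y)=\partial_y-c\sum_s\frac{\alpha_s(y)}{\alpha_s}(1-s),\qquad y\in\h.$$
We quote the following from \cite[Theorem~1.3 and Proposition~4.5]{EG}. Writing $y$ for $\nabla_c(y)$, the algebra $H_c$ is presented by the relations of $\C[\h]\ast W$ and of $\C[\h^*]\ast W$, together with
\begin{equation}\label{relation}
[y,x]=x(y)-c\sum_s\alpha_s(y)\,x(\alpha_s^\vee)\,s\qquad\text{for } x\in\h^*,\ y\in\h.
\end{equation}
Moreover, multiplication gives a bijection $\C[\h]\otimes\C W\otimes\C[\h^*]\to H_c$ (the PBW theorem).

Two symmetries can be read off from the presentation. The {\it Fourier automorphism} of $H_c$ fixes $W$ and sends $x_i\mapsto y_i$ and $y_i\mapsto-x_i$. The {\it sign twist} $H_c\cong H_{-c}$ fixes $\h$ and $\h^*$ and sends $w\mapsto\sign(w)w$. The latter interchanges $e$ with the sign idempotent $e_-$.

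\subsection{The spherical subalgebra}\label{shift}
We identify $D(\hr)^W$ with $e\DD e$ by $D\mapsto De$, and so omit the factor $e$ from symbols. Besides $U_c$ and $Q_c^{c+1}$, this ring contains the subalgebra
$$U'_c=e\delta^{-1}H_{c+1}\delta e=\delta^{-1}e_-H_{c+1}e_-\delta,$$
where we have used $\delta e=e_-\delta$. Clearly $Q_c^{c+1}$ is a $(U_{c+1},U'_c)$-bimodule. By \cite[Proposition~4.1]{BEG2},
\begin{equation}\label{conj}
U'_c=U_c\qquad\text{for all } c\in\C,
\end{equation}
which is why \eqref{B-defn} defines a $\Z$-algebra. This identity will also be proved in \eqref{proof-main}, by an argument that makes no use of Sections~\ref{sect-morita} and~\ref{sect-zalg}.

\subsection{}\label{lower}
Filter $\DD$ by order, with $W$ in order zero. The associated graded ring of $D(\hr)^W$ is the domain $\C[\hr\times\h^*]^W$. For a subspace $V\subseteq D(\hr)^W$, let $\ogr V$ be the span of the principal symbols $\sigma(D)$ for $0\neq D\in V$. Then $(\ogr V)(\ogr V')\subseteq\ogr(VV')$. Also, if $V\subseteq V'$ and $\ogr V=\ogr V'$, then $V=V'$ by induction on order.

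\begin{lem}
Both $\ogr U_c$ and $\ogr U'_c$ contain $A^0$, while $\ogr Q_c^{c+1}$ contains $A^1\delta$.
\end{lem}

\begin{proof}
Let $0\neq f\in\cxy$ be homogeneous in the $y_i$. Since $\nabla_c(y)-\partial_y$ has order zero, $f$ is the principal symbol of some $h\in H_c$ and of some $h'\in H_{c+1}$. If $f\in A^0$, then $ehe$ and $e\delta^{-1}h'\delta e$ have symbol $f$. If $f\in A^1$, then $eh'\delta e$ has symbol $f\delta$.
\end{proof}

\subsection{Two modules}\label{modules}
Recall that $R=\C[\h]^W$ and $\Delta=\delta^2$. For $\kappa\in\C$ we have the $\DD$-module $\Delta^\kappa\C[\hr]$. It is free over $\C[\hr]$ on a $W$-invariant generator $\Delta^\kappa$, which is differentiated by the usual rule, and we identify $\Delta^{\kappa+1}$ with $\Delta\cdot\Delta^\kappa$.

\begin{lem}
The elements of $U_c$ and $U'_c$ satisfy \eqref{type} with $k=0$. The elements of $Q_c^{c+1}$ satisfy \eqref{type} with $k=1$.
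\end{lem}

\begin{proof}
Put $\phi_c=\delta^{-1}\Delta^{c+\frac12}$. Then $s(\phi_c)=-\phi_c$ and $\partial_y\phi_c=2c\sum_s\alpha_s(y)\alpha_s^{-1}\phi_c$. Hence, for $f\in\C[\h]$,
$$\nabla_c(y)(\phi_cf)=\phi_c\Bigl(\partial_yf+c\sum_s\frac{\alpha_s(y)}{\alpha_s}\bigl(2f-(f+s(f))\bigr)\Bigr)=\phi_c\,\nabla_{-c}(y)(f).$$
Dunkl operators preserve $\C[\h]$, because $\alpha_s$ divides $f-s(f)$. So $M_c=\C[\h]$ and $M_c=\phi_c\C[\h]$ are both $H_c$-modules.

The alternating elements of $\C[\h]$ form the space $\delta R$. Therefore $eM_c$ is $R$ in the first case and $\Delta^{c+\frac12}R$ in the second, and in both cases $e_-M_{c+1}=\delta\,eM_c$. It follows that $U_c$ and $U_c'$ preserve $eM_c$, and that $Q_c^{c+1}$ maps $eM_c$ into $eM_{c+1}$.
\end{proof}

\section{Morita equivalence of Cherednik algebras}\label{sect-morita}

\subsection{}\label{spherical}
The aim of this section is to show that the bimodules $Q_c^{c+1}$ are invertible. This rests on the following result.

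\begin{thm}
If $c\notin\Sigma_n$, then $H_ceH_c=H_c$.
\end{thm}

We argue by induction on $n$, starting from the trivial case $n=1$, in which $H_c=\C$ and $e=1$. Since $\Sigma_m\subseteq\Sigma_n$ for $m\leq n$, we may assume that the conclusion holds, with the same $c$, for all smaller symmetric groups. Set $I=H_ceH_c$. We first show that $H_c/I$ is finite dimensional, and then compute its character.

\subsection{Lemma}\label{power}
{\it Let $\{1,\dots,n\}=S\sqcup T$ with $S$ and $T$ non-empty. Then $I$ contains a power of
$$F=F_S=\prod_{i\in S,\,j\in T}(x_i-x_j).$$}

\begin{proof}
Let $W'=\mathfrak S_S\times\mathfrak S_T$, with trivial idempotent $e'$, and note that $F$ is $W'$-invariant. Take a second set of variables $x'$ and expand $\prod_{i\in S,\,j\in T}(x_i-x_j')=\sum_lf_l(x)g_l(x')$. Then
$$n!\sum_lf_l\,e\,g_l\ =\ \sum_{w\in W}\ \prod_{i\in S,\,j\in T}(x_i-x_{w(j)})\,w\ =\ |W'|\,Fe',$$
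since the product vanishes unless $w(T)=T$. Thus $Fe'\in I$.

Let $H'\subseteq\DD$ be generated by $\C[\h]$, $W'$ and the Dunkl operators of $W'$,
$$\nabla'(y)=\partial_y-c\sum_{s\in W'}\frac{\alpha_s(y)}{\alpha_s}(1-s),\qquad y\in\h.$$
It contains commuting copies of the Cherednik algebras of $\mathfrak S_S$ and $\mathfrak S_T$. Applying the inductive hypothesis to each and multiplying, we obtain $1=\sum_lp_le'q_l$ for some $p_l,q_l\in H'$.

It remains to clear denominators. As $F$ commutes with $W'$, the operator $\ad F$ lowers order on $H'$ and so is locally nilpotent. The powers of $F$ therefore form an Ore set in $H''=H'\cap H_c$; that is,
$$L=\bigcup_NF^{-N}H''=\bigcup_NH''F^{-N}$$
is a subalgebra of $\DD$. If $s\notin W'$ then $\alpha_s$ divides $F$, and so
$$F\nabla'(y)=F\nabla_c(y)+c\sum_{s\notin W'}\alpha_s(y)\frac F{\alpha_s}(1-s)\ \in\ H''.$$
Hence $H'\subseteq L$. For large $N$, all the elements $F^Np_l$ and $F^{-1}q_lF^N$ therefore lie in $H_c$, and
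$$F^{2N}=\sum_l(F^Np_l)(Fe')(F^{-1}q_lF^N)\in I.\qedhere$$
\end{proof}

\subsection{Proof of Theorem~\ref{spherical}}
If $0\neq b\in\h$, then $S=\{i:b_i=b_1\}$ is a proper subset of $\{1,\dots,n\}$ and $F_S(b)\neq0$. By Lemma~\ref{power} and the Nullstellensatz, $I\cap\C[\h]$ has finite codimension in $\C[\h]$. The Fourier automorphism fixes $e$, so the same is true of $I\cap\C[\h^*]$ in $\C[\h^*]$. By the PBW theorem, $H_c/I$ is finite dimensional.

Suppose that $H_c/I\neq0$ and let $\chi$ be the character of this left module. Thus $\chi(1)\neq0$ and $\chi(e)=0$. Write $\cyc(w)$ for the number of cycles of $w\in W$ and $\chi_0$ for the value of $\chi$ on the $n$-cycles. We claim that
\begin{equation}\label{trace}
\chi(w)=(nc)^{\cyc(w)-1}\chi_0.
\end{equation}
Suppose that $\cyc(w)>1$. Choose a cycle $C$ of $w$ and indices $i\in C$ and $j\notin C$, and put $x=\sum_{a\in C}x_a$ and $y=y_i-y_j$. As $x$ commutes with $w$, we have $[y,x]w=[yw,x]$, and so $\chi([y,x]w)=0$. By \eqref{relation}, this says that
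$$\chi(w)=c\sum_{b\notin C}\chi\bigl((i\,b)w\bigr)+c\sum_{a\in C}\chi\bigl((a\,j)w\bigr).$$
There are $n$ terms on the right, and each involves a permutation with $\cyc(w)-1$ cycles. So \eqref{trace} follows by induction.

Taking $w=1$ shows that $\chi_0\neq0$. Summing \eqref{trace} over $W$, and using the standard identity $\sum_wv^{\cyc(w)-1}=(v+1)\cdots(v+n-1)$, gives
$$0=n!\,\chi(e)=\chi_0\,(nc+1)(nc+2)\cdots(nc+n-1).$$
Hence $c\in\Sigma_n$, a contradiction.\qed

\subsection{Corollary}\label{invertible}
{\it Assume that $c,c+1\notin\Sigma$. Then $Q=Q_c^{c+1}$ is an invertible $(U_{c+1},U_c)$-bimodule. Moreover, the multiplication map $Q\otimes_{U_c}V\to QV$ is bijective for every left $U_c$-submodule $V$ of $e\DD e$.}

\begin{proof}
Write $H=H_{c+1}$, so that $HeH=H$ by Theorem~\ref{spherical}. The set $\Sigma$ is stable under $c\mapsto-c-1$, so the theorem also applies to $H_{-c-1}$, and the sign twist gives $He_-H=H$. Now $Q=eHe_-\delta$. Putting $P=\delta^{-1}e_-He$ and using \eqref{conj}, we find that
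$$QP=eHe_-He=U_{c+1}\qquad\text{and}\qquad PQ=\delta^{-1}e_-HeHe_-\delta=U'_c=U_c.$$
Thus $P$ and $Q$ form a Morita context with surjective pairings, and $Q$ is invertible. Finally, write $e=\sum_lq_lp_l$ with $q_l\in Q$ and $p_l\in P$. Then $v\mapsto\sum_lq_l\otimes p_lv$ is inverse to the multiplication map.
\end{proof}

\section{The Hilbert scheme}\label{sect-hilb}

\subsection{}\label{hilb}
Let $W$ act diagonally on $\C[\C^{2n}]=\C[X_1,\dots,X_n,Y_1,\dots,Y_n]$, and define $\AAA^k$ and $\AAA=\bigoplus\AAA^k$ from this ring just as $A^k$ and $A$ were defined in \eqref{intro-notation}. Put $\xi=\frac1n\sum X_i$ and $\zeta=\frac1n\sum Y_i$. Identifying $x_i=X_i-\xi$ and $y_i=Y_i-\zeta$, we have
\begin{equation}\label{centre}
\C[\C^{2n}]=\cxy[\xi,\zeta]\qquad\text{and}\qquad\AAA^k=A^k[\xi,\zeta].
\end{equation}

By \cite[Proposition~2.6]{Ha1}, which predates the $n!$ theorem, the Hilbert scheme $\hin$ is isomorphic to $\prj\AAA$ as a scheme over $\C^{2n}/W$. By definition, $\hi$ is the preimage in $\hin$ of the subvariety $(\h\oplus\h^*)/W=\{\xi=\zeta=0\}$. Therefore \eqref{centre} gives $\hi=\prj A$.

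\subsection{}\label{symbolic}
The next result lets us test membership of $A^k$ one transposition at a time. For $r\in\Z$, write $r_+=\max(r,0)$.

\begin{prop}
Let $k\geq0$. Suppose that $f\in\cxy$ satisfies $w(f)=\sign(w)^kf$ for all $w\in W$, and that $f\in(x_i-x_j,\,y_i-y_j)^k$ for all $i<j$. Then $f\in A^k$.
\end{prop}

\begin{proof}
We may assume that $k\geq1$. By \eqref{centre} it is enough to prove the corresponding statement for $\C[\C^{2n}]$ and $\AAA^k$. Regard $f\neq0$ as a polynomial in the $X_i$ with coefficients in $\C[Y]=\C[Y_1,\dots,Y_n]$, and let $gX^a$ be its lexicographically leading term. By symmetry, $a_1\geq\dots\geq a_n$. We will find an element of $\AAA^k$ with the same leading term. The elements of $\AAA^k$ satisfy the hypotheses on $f$, since an alternating polynomial vanishes wherever $X_i=X_j$ and $Y_i=Y_j$. So we may subtract this element from $f$ and finish by induction on $a$.

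\smallskip
{\it Step 1: $g$ is divisible by $\Pi=\prod_{i<j}(Y_i-Y_j)^{(k-a_i+a_j)_+}$.}
Fix $i<j$ and put $\pp=(X_i-X_j,\,Y_i-Y_j)$ and $d=a_i-a_j$. In $f$, take the coefficient of $\prod_{l\neq i,j}X_l^{a_l}$, and let $f_0\in\C[Y][X_i,X_j]$ be its homogeneous component of degree $a_i+a_j$ in $X_i,X_j$. Then $f_0\in\pp^k$, since the generators of $\pp$ are homogeneous in $X_i,X_j$ and involve no other $X_l$.

By the maximality of $a$, the degree of $f_0$ in $X_i$ is at most $a_i$. As $(i\,j)$ sends $f_0$ to $\pm f_0$, the same bound holds for its degree in $X_j$. Hence $f_0=(X_iX_j)^{a_j}G$, where $G$ is homogeneous of degree $d$ in $X_i,X_j$ and $g$ is the coefficient of $X_i^d$ in $G$. Since $\pp^k$ is $\pp$-primary and $X_iX_j\notin\pp$, we have $G\in\pp^k$. By degree, $G$ lies in the ideal generated by the $(X_i-X_j)^l(Y_i-Y_j)^{k-l}$ with $l\leq d$. Thus $(Y_i-Y_j)^{(k-d)_+}$ divides $G$, and hence $g$.

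\smallskip
{\it Step 2: leading terms in $\AAA^k$.}
For a weakly decreasing $b\in\NN^n$ with stabiliser $W_b$, put $\pi_b=\prod(Y_i-Y_j)$, the product being over the pairs $i<j$ with $b_i=b_j$. If $h\in\C[Y]^{W_b}$, then
$$\sum_{w\in W/W_b}\sign(w)\,w\bigl(h\pi_bX^b\bigr)$$
lies in $\AAA^1$ and, for $h\neq 0$, has leading term $h\pi_bX^b$.

Define weakly decreasing sequences $b(0),\dots,b(k-1)$ by $b(r)_i=\lfloor(a_i+r)/k\rfloor$. Their sum is $a$. For $i<j$ and $d=a_i-a_j$, the $k$ differences $b(r)_i-b(r)_j$ have sum $d$, and each equals $\lfloor d/k\rfloor$ or $\lceil d/k\rceil$. So exactly $(k-d)_+$ of them are zero, whence $\prod_r\pi_{b(r)}=\Pi$. Multiplying $k$ of the alternating polynomials above and taking sums, we see that $h\Pi X^a$ is the leading term of an element of $\AAA^k$ for every non-zero $h$ in the algebra $\Gamma$ generated by the rings $\C[Y]^{W_{b(r)}}$.

\smallskip
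{\it Step 3: $g/\Pi\in\Gamma$.}
Each $W_{b(r)}$ contains $W_a$. So $\Pi$, like $g$, transforms under $W_a$ by $\sign^k$, and $g/\Pi\in\C[Y]^{W_a}$. If $a_l>a_{l+1}$, then $b(r)_l>b(r)_{l+1}$ for some $r$, and so $\Gamma$ contains $Y_1^m+\dots+Y_l^m$ for all $m$. It also contains these sums for $l=n$. Their differences are the power sums in the blocks of $a$, which generate $\C[Y]^{W_a}$. This completes the proof.
\end{proof}

\section{$\Z$-algebras}\label{sect-zalg}

\subsection{}\label{zalg-defn}
A {\it $\Z$-algebra} $B=\bigoplus_{i\geq j\geq0}B_{ij}$ consists of unital rings $B_{ii}$ and $(B_{ii},B_{jj})$-bimodules $B_{ij}$, with associative products $B_{ij}\times B_{jl}\to B_{il}$. A graded $B$-module $M=\bigoplus_{i\geq0}M_i$ consists of unital $B_{ii}$-modules $M_i$ with associative products $B_{ij}\times M_j\to M_i$. It is {\it bounded} if $M_i=0$ for $i\gg0$. We write $B\lqgr$ for the quotient of the category of noetherian graded modules by the bounded ones, and $U\lmod$ for the category of finitely generated left modules over a ring $U$.

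Graded $\widehat A$-modules are the same thing as $\NN$-graded $A$-modules. The ring $A$ is generated over the affine algebra $A^0$ by the finitely generated module $A^1$. So Serre's theorem \cite[Exercise~II.5.9]{Har} and \eqref{hilb} give
\begin{equation}\label{serre}
\widehat A\lqgr\ \simeq\ \coh\prj A\ =\ \coh\hi.
\end{equation}

\subsection{Lemma}\label{zalg}
{\it Let $B$ be a $\Z$-algebra for which $U=B_{00}$ is left noetherian. Suppose that each bimodule $B_{i+1,i}$ is invertible and that each product $B_{i+1,i}\otimes_{B_{ii}}B_{ij}\to B_{i+1,j}$ is bijective. Then $N\mapsto\bigoplus_iB_{i0}\otimes_UN$ induces an equivalence $U\lmod\simeq B\lqgr$.}

\begin{proof}
By hypothesis, a graded $B$-module is just a collection of $B_{ii}$-modules $M_i$ with arbitrary homomorphisms $B_{i+1,i}\otimes M_i\to M_{i+1}$. The bimodules $B_{i0}$ are invertible, so we may write $M_i=B_{i0}\otimes_UN_i$. This identifies graded $B$-modules with sequences $N_0\to N_1\to\cdots$ of $U$-modules. The functor in the statement sends $N$ to the constant sequence.

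A sequence is finitely generated exactly when each $N_i$ is finitely generated and the maps are eventually surjective. As $U$ is noetherian, the maps are then eventually bijective. Any subobject is eventually an ascending chain in a single noetherian module, so such a sequence is noetherian.

On these sequences, $\varinjlim$ is an exact functor to $U\lmod$ that kills the bounded ones, and it sends the constant sequence on $N$ to $N$. Finally, the natural map from a sequence to the constant sequence on its limit has bounded kernel and cokernel. So the two functors induce inverse equivalences.
\end{proof}

\section{The main theorem}\label{sect-main}

\subsection{}\label{upper}
Say that $D\in D(\hr)^W$ has {\it type $(c,k)$} if it satisfies \eqref{type}. In order to include half-integral $c$, we let the parameter vary. For $k\geq0$, let $E_k(c)$ be the space of values $D(c)$ of those polynomials $D(\gamma)\in D(\hr)^W[\gamma]$ such that $D(\gamma)$ has type $(\gamma,k)$ for every $\gamma\in\C$. Composing operators gives
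\begin{equation}\label{E-mult}
E_l(c+k)\,E_k(c)\subseteq E_{k+l}(c).
\end{equation}
An element of $H_c$ is a linear combination of words in generators that depend polynomially on $c$. Therefore Lemma~\ref{modules} shows that
\begin{equation}\label{E-contain}
U_c\subseteq E_0(c),\qquad U'_c\subseteq E_0(c)\qquad\text{and}\qquad Q_c^{c+1}\subseteq E_1(c).
\end{equation}
The theorem will follow quickly from the next result.

\begin{prop}
For all $c\in\C$ and $k\geq0$, one has $\ogr E_k(c)\subseteq A^k\delta^k$.
\end{prop}

\subsection{Expansion along a hyperplane}\label{roots}
Fix a transposition $s$. Complete $t=\alpha_s$ to a basis of $\h^*$ by $s$-invariant elements $u_1,\dots,u_{n-2}$, and put
$$z=t^2,\qquad K=\C(u_1,\dots,u_{n-2})\qquad\text{and}\qquad\theta=z\partial_z=\tfrac12t\partial_t.$$
Any $D\in D(\hr)^W$ is $s$-invariant, so it is a differential operator in the variables $z,u$ with coefficients in $K(z)\subset K((z))$. It therefore has a unique expansion
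\begin{equation}\label{expansion}
D=\sum_\beta\sum_{m\gg-\infty}z^m\,p_{m,\beta}(\theta)\,\partial_u^\beta,\qquad p_{m,\beta}\in K[\theta],
\end{equation}
where $\beta\in\NN^{n-2}$, and $\deg p_{m,\beta}+|\beta|$ is at most the order of $D$ whenever $p_{m,\beta}\neq0$.

\begin{lem}
Suppose that $D$ has type $(c,k)$ and put $\kappa=c+\frac12$. Then, for integers $j$,
$$p_{m,\beta}(j)=0\quad\text{if } 0\leq j<-m,\qquad\text{and}\qquad p_{m,\beta}(\kappa+j)=0\quad\text{if } 0\leq j<k-m.$$
\end{lem}

\begin{proof}
Let $\Lambda$ be the ring of differential operators in $z,u$ with coefficients in $K[[z]]$. We first check that $D(R)\subseteq R$ implies $D\in\Lambda$. Write $R=\C[f_1,\dots,f_{n-1}]$ for basic invariants $f_i$. Since $W$ acts freely on $\hr$, the operator $D$ is a polynomial in the $\partial/\partial f_i$ with coefficients in $R[\Delta^{-1}]$. Applying it to monomials in the $f_i$ of increasing degree shows that these coefficients lie in $R$. The Jacobian of the $f_i$ with respect to $(t,u)$ is a non-zero scalar multiple of $\delta$. So their Jacobian with respect to $(z,u)$ is a non-zero scalar multiple of $\delta/t$, which is a unit in $K[[z]]$. Thus each $\partial/\partial f_i$ lies in $\Lambda$, and so does $D$.

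Now $z^r\partial_z^l=z^{r-l}\theta(\theta-1)\cdots(\theta-l+1)$. If $r\geq0$ and $m=r-l$, then $l\geq-m$. The first assertion follows.

For the second, note that $\Delta^{-\kappa-k}D\Delta^\kappa$ preserves $R$ and hence lies in $\Lambda$. Here, as usual, conjugation by a power $g^\kappa$ means the automorphism that fixes functions and sends a derivation $\partial$ to $\partial+\kappa\,\partial(g)/g$. We have $\Delta=zv$, where $v=(\delta/t)^2$ is a unit in $K[[z]]$, and so conjugation by any power of $v$ preserves $\Lambda$. Therefore $\Lambda$ contains
$$v^{\kappa+k}\bigl(\Delta^{-\kappa-k}D\Delta^\kappa\bigr)v^{-\kappa}\ =\ z^{-\kappa-k}Dz^\kappa\ =\ \sum_{\beta,m}z^{m-k}\,p_{m,\beta}(\theta+\kappa)\,\partial_u^\beta.$$
Now apply the previous paragraph to this operator.
\end{proof}

\subsection{Proof of Proposition~\ref{upper}}\label{proof-upper}
Let $0\neq D\in E_k(c)$, fix $s$ and expand $D$ as in \eqref{expansion}. We claim that each $p_{m,\beta}$ is divisible by
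$$\Phi_m(\theta,c)=\prod_{0\leq j<-m}(\theta-j)\prod_{0\leq j<k-m}\bigl(\theta-c-\tfrac12-j\bigr).$$
If $c\notin\frac12+\Z$, then $\Phi_m$ has distinct roots and the claim is Lemma~\ref{roots}. In general, write $D=D(c)$ for a family $D(\gamma)$ as in \eqref{upper}, so that the $p_{m,\beta}$ become elements of $K[\gamma][\theta]$. Their remainders on division by the monic polynomial $\Phi_m(\theta,\gamma)$ vanish for every $\gamma\notin\frac12+\Z$, and so vanish identically. This proves the claim.

Let $\tau$ be the symbol of $\partial_t$; thus $\tau=\frac12\alpha_s^\vee$ and $\sigma(\theta)=\frac12t\tau$. Expand $\sigma(D)$ as a Laurent series in $t$ and a polynomial in $\tau$, with coefficients involving only the $u_i$ and the symbols of the $\partial_{u_i}$. By \eqref{expansion}, every monomial $t^a\tau^d$ that occurs has $a=2m+d$ and $d=\deg p_{m,\beta}$ for some non-zero $p_{m,\beta}$. The claim gives $d\geq(-m)_++(k-m)_+$. In particular $d\geq k-2m$ and $d\geq k-m$; that is,
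$$a\geq k\qquad\text{and}\qquad a+d\geq2k.$$

Now put $f=\delta^{-k}\sigma(D)\in\cxy[\delta^{-1}]$. As $\delta/t$ is a unit in $K[[t]]$, every monomial $t^a\tau^d$ in the expansion of $f$ satisfies $a\geq0$ and $a+d\geq k$. This holds for every $s$. By the first inequality $f$ has no poles, so $f\in\cxy$. By the second, $f\in(\alpha_s,\alpha_s^\vee)^k$ for all $s$. Finally, $\sigma(D)$ is $W$-invariant, so $f$ transforms by $\sign^k$. Proposition~\ref{symbolic} now shows that $f\in A^k$.\qed

\subsection{Proof of Theorem~\ref{main}}\label{proof-main}
By Lemma~\ref{lower}, \eqref{E-contain} and Proposition~\ref{upper},
$$A^0\ \subseteq\ \ogr U_c\ \subseteq\ \ogr E_0(c)\ \subseteq\ A^0,$$
and similarly for $U_c'$. Hence $\ogr U_c=A^0$ and $U_c=E_0(c)=U'_c$, which is the promised proof of \eqref{conj}.

(2) The case $i=j$ has just been proved, so let $k=i-j>0$. By \eqref{E-mult} and \eqref{E-contain}, $B_{ij}\subseteq E_k(c+j)$. Lemma~\ref{lower} and Proposition~\ref{upper} therefore give
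$$A^k\delta^k\ =\ (A^1\delta)^k\ \subseteq\ \ogr B_{ij}\ \subseteq\ \ogr E_k(c+j)\ \subseteq\ A^k\delta^k.$$
Multiplication in $\ogr B$ is multiplication of symbols, so dividing $\ogr B_{ij}$ by $\delta^{i-j}$ defines an isomorphism of $\Z$-algebras $\ogr B\cong\widehat A$.

(3) Combine part~(2) with \eqref{serre}.

(1) The ring $U_c$ is noetherian because $\ogr U_c=A^0$ is. Corollary~\ref{invertible}, applied to each $c+i$, supplies the other hypotheses of Lemma~\ref{zalg}.\qed

\subsection{}\label{characterisation}
We end with two consequences. The first describes $B$ without reference to generators.

\begin{cor}
If $c\notin\frac12+\Z$, then $B_{k0}$ is the space of all $D\in D(\hr)^W$ that satisfy \eqref{type}.
\end{cor}

\begin{proof}
This space contains $B_{k0}$. For these values of $c$ the argument of \eqref{proof-upper} does not need a family, so the symbols of its elements lie in $A^k\delta^k=\ogr B_{k0}$.
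\end{proof}

\subsection{}
The second recovers \cite[Corollary~6.4]{GS}, now with half-integers allowed.

\begin{cor}
Let $U$ be either $U_c$ with $c\notin\Sigma$, or $H_c$ with $c$ arbitrary. Then there is a filtered $\Z$-algebra $B'$ such that $U\lmod\simeq B'\lqgr$ and $\ogr B'\cong\widehat A$.
\end{cor}

\begin{proof}
Suppose that $U=U_c$. If Theorem~\ref{main}(1) does not apply to $c$, then $c$ is real and $c<-1$. In that case it applies to $-c-1>0$, and \eqref{conj} and the sign twist give $U_c\cong e_-H_{c+1}e_-\cong U_{-c-1}$. If $U=H_c$, the sign twist allows us to assume that $\mathrm{Re}\,c\geq0$. Then $H_c$ is Morita equivalent to $U_c$ by Theorem~\ref{spherical}, and Theorem~\ref{main} applies.
\end{proof}

\begin{thebibliography}{BEG2}

\bibitem[BEG1]{BEG1} Yu. Berest, P. Etingof and V. Ginzburg, Cherednik algebras and differential operators on quasi-invariants, {\it Duke Math. J.} {\bf 118} (2003), 279--337.

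\bibitem[BEG2]{BEG2} Yu. Berest, P. Etingof and V. Ginzburg, Finite-dimensional representations of rational Cherednik algebras, {\it Int. Math. Res. Not.} (2003), no.~19, 1053--1088.

\bibitem[BE]{BE} R. Bezrukavnikov and P. Etingof, Parabolic induction and restriction functors for rational Cherednik algebras, {\it Selecta Math.} {\bf 14} (2009), 397--425.

\bibitem[BFN]{BFN} A. Braverman, M. Finkelberg and H. Nakajima, Line bundles over Coulomb branches, arXiv:1805.11826.

\bibitem[Ca]{Ca} I. Cavey, Effective divisors and Newton--Okounkov bodies of Hilbert schemes of points on toric surfaces, arXiv:2203.02843.

\bibitem[EG]{EG} P. Etingof and V. Ginzburg, Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, {\it Invent. Math.} {\bf 147} (2002), 243--348.

\bibitem[GG]{GG} W. L. Gan and V. Ginzburg, Almost-commuting variety, $\mathcal D$-modules, and Cherednik algebras, {\it Int. Math. Res. Pap.} (2006), Art.~ID 26439.

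\bibitem[GGS]{GGS} V. Ginzburg, I. Gordon and J. T. Stafford, Differential operators and Cherednik algebras, {\it Selecta Math.} {\bf 14} (2009), 629--666.

\bibitem[GKV]{GKV} V. Ginzburg, M. Kapranov and E. Vasserot, Residue construction of Hecke algebras, {\it Adv. Math.} {\bf 128} (1997), 1--19.

\bibitem[GS]{GS} I. Gordon and J. T. Stafford, Rational Cherednik algebras and Hilbert schemes, {\it Adv. Math.} {\bf 198} (2005), 222--274.

\bibitem[GS2]{GS2} I. Gordon and J. T. Stafford, Rational Cherednik algebras and Hilbert schemes II: representations and sheaves, {\it Duke Math. J.} {\bf 132} (2006), 73--135.

\bibitem[GKO]{GKO} E. Gorsky, O. Kivinen and A. Oblomkov, The affine Springer fiber--sheaf correspondence, arXiv:2204.00303.

\bibitem[Gr]{Gr} S. Griffeth, The $n!$ theorem via quaternionic rotation of Cherednik algebras, arXiv:2611.27113.

\bibitem[Ha1]{Ha1} M. Haiman, $t,q$-Catalan numbers and the Hilbert scheme, {\it Discrete Math.} {\bf 193} (1998), 201--224.

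\bibitem[Ha2]{Ha2} M. Haiman, Hilbert schemes, polygraphs and the Macdonald positivity conjecture, {\it J. Amer. Math. Soc.} {\bf 14} (2001), 941--1006.

\bibitem[Ha3]{Ha3} M. Haiman, Vanishing theorems and character formulas for the Hilbert scheme of points in the plane, {\it Invent. Math.} {\bf 149} (2002), 371--407.

\bibitem[Har]{Har} R. Hartshorne, {\it Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Ki]{Ki} O. Kivinen, A Lie-theoretic generalization of some Hilbert schemes, preprint.

\bibitem[Ob]{Ob} A. Oblomkov, Asymptotic $q,t$-Fuss--Catalan numbers for type $B$, arXiv:2609.11691.

\end{thebibliography}

\end{document}
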